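\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\per}{{\rm per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Large time-periodic forcing and finite-energy fields for the three-dimensional Navier--Stokes--Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Leray solutions of the Navier--Stokes--Maxwell system on $\R^3$ in two settings. First, localized time-periodic forces of any size produce a time-periodic solution once the conductivity is small enough. Second, after a random change of signs in the Fourier transform of the electromagnetic field, every finite-energy datum almost surely has a local Leray solution. This solution is global if the conductivity is small. At any fixed conductivity, it is global with probability close to one if the signs are drawn on a fine grid. The energy is arbitrary and no Sobolev regularity is assumed.
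\end{abstract}

\section*{Introduction.}
A conducting fluid that crosses a magnetic field carries a current, and the field exerts a force on this current. Magnetohydrodynamics describes the exchange after discarding the displacement current. If the latter is kept, an incompressible fluid of viscosity $\nu>0$ and conductivity $\sigma>0$ obeys
\begin{equation}\label{nsm}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u&=\nu\Delta u+J\wedge B+F-\nabla p,\\
\partial_tE-\nabla\wedge B&=-J+G,\\
\partial_tB+\nabla\wedge E&=H,\\
J=\sigma(E+u\wedge B),&\qquad\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the field $W=(E,B)$, defined for $x\in\R^3$. The forces $F,G,H$ are given, with $\dv H=0$. When they vanish, one expects the energy inequality
\begin{equation}\label{energy}
\|(u,W)(t)\|_2^2+2\int_0^t\Big(\nu\|\nabla u\|_2^2+\frac1\sigma\|J\|_2^2\Big)ds\le\|(u_0,W_0)\|_2^2 .
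\end{equation}
It gives one derivative to $u$ and none to $W$. The Lorentz force $J\wedge B$ is therefore a product of two weakly convergent factors, and Leray's compactness argument breaks down.

In the plane, Masmoudi \cite{M} obtained global solutions for $W_0\in H^s$, $s>0$. In space, Ibrahim and Keraani \cite{IK} and Germain, Ibrahim and Masmoudi \cite{GIM} treated small data of regularity $1/2$; see \cite{HIS} for their decay. Ars\'enio and Gallagher \cite{AG} allowed any $u_0\in L^2$, provided that $W_0\in L^2$ is small in $\dot H^s$, for some $s\in[\frac12,\frac32)$, in terms of the total energy. Axisymmetric solutions are constructed in \cite{AHH}. For a prescribed velocity, Yu \cite{Yu} showed that a bound in $L^2H^{3/2}$ does not prevent a defect in the Lorentz force. Periodic forcing was studied by Ibrahim, Masmoudi and Lemari\'e-Rieusset \cite{IML}, who proved existence and asymptotic stability of periodic solutions when all three forces are small. For the Navier--Stokes equations alone, periodic weak solutions for large forces go back to Prodi \cite{P} and Yudovich \cite{Y}.

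Thus, in three dimensions and without symmetry, the known periodic solutions are small, and the known solutions of the Cauchy problem have a field with at least half a derivative. We construct large periodic solutions, and Leray solutions whose field has only finite energy. We do not settle the Leray problem for \emph{every} finite-energy datum, nor the periodic problem for \emph{every} conductivity.

The notation and the results are in Section 1. The periodic solutions are constructed in Section 2. In Section 3 we solve the Cauchy problem in a space $\ZZ$ of fields without Sobolev regularity, and in Section 4 we show that this space has full measure. The Appendix contains the spectral computations.

\section{Notation}
We normalize the Fourier transform by $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$. The norm of the Wiener algebra is $\|f\|_\A=\|\hat f\|_1\ge\|f\|_\infty$. We denote by $\mathbb P$ the Leray projector, and we regard $\dot H^1$ as a subspace of $L^6$. For $R=1,2,4,\dots$ and $n\ge1$ we set
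$$
\Delta_R=\one_{R\le|D|<2R},\quad f^\flat=\one_{|D|<1}f,\quad\Pi_n=\one_{1/n\le|D|\le n},\quad[f]_s=\sum_{R\ge1}R^s\|\Delta_Rf\|_2 .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{emb}
\|f^\flat\|_\A\le C\|\nabla f\|_2,\qquad\|f-f^\flat\|_\A\le C[f]_{3/2},\qquad[f]_{-1/2}\le C\|f\|_2 .
\end{equation}
If $|s|,|s'|<\frac32$ and $s+s'>0$, the product maps $\dot H^s\times\dot H^{s'}$ continuously into $\dot B^{s+s'-3/2}_{2,1}$ \cite[Corollary 2.55]{BCD}. In particular
\begin{equation}\label{prod}
[fg]_{-1/2}\le C\|\nabla f\|_2\|g\|_2,\qquad\|fg\|_{\dot H^{1/2}}\le C\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}
If $\partial_tv-\nu\Delta v=f$, and $v$ is periodic in time or vanishes at $t=0$, Young's inequality gives
\begin{equation}\label{heat}
\|\Delta_Rv\|_{L^rL^2}\le(\nu R^2)^{-1}\|\Delta_Rf\|_{L^rL^2},\qquad1\le r\le\infty .
\end{equation}
We shall also use the following result of Simon \cite{S}. On a bounded time interval, a sequence that is bounded in $L^2H^1_{\rm loc}$, with time derivatives bounded in $L^1H^{-3}_{\rm loc}$, is relatively compact in $L^2L^2_{\rm loc}$.

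For a time-periodic $f$, time norms are taken over one period and $\bar f$ is the time average. We put
$$
\|f\|_{\mathbb A}=\int\operatorname*{ess\,sup}_t|\hat f(t,\xi)|\,d\xi\ \ge\ \|f\|_{L^\infty_{t,x}} .
$$

\begin{definition}
Let $F=G=H=0$. A Leray solution on a time interval starting at $0$ is a distributional solution of \eqref{nsm} such that $u$ is weakly continuous and $W$ is continuous in $L^2$, $(u,W)(0)=(u_0,W_0)$, and \eqref{energy} holds for every $t$.
\end{definition}
It is always understood that $u_0$ and $B_0$ are divergence free.

Let $0<h\le1$ and $Q_k=h\,(k+[-\frac12,\frac12)^3)$ for $k\in\Z^3$. Let $\epsilon_k(\omega)$ be uniform random signs, independent except that $\epsilon_{-k}=\epsilon_k$. The randomization of $f\in L^2$ on the grid of size $h$ is
$$
f^\omega=\sum_k\epsilon_k(\omega)\one_{Q_k}(D)f .
$$
It preserves real fields and divergence-free fields. It also preserves $|\hat f|$, hence the energy and all the $H^s$ norms.

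\subsection{Results}
Our first theorem concerns $T$-periodic forces for which, for some $M\ge1$ and all $\xi$,
\begin{equation}\label{forces}
\begin{gathered}
\|F\|_{L^2_\per(L^2\cap\dot H^{-1})}\le M,\\
\|\hat G(\cdot,\xi)\|_{L^2_\per}+(1+|\xi|^{-1})\|\hat H(\cdot,\xi)\|_{L^2_\per}\le M\langle\xi\rangle^{-4}.
\end{gathered}
\end{equation}
All smooth periodic forces with compact support in space satisfy \eqref{forces} for some $M$, since $\dv H=0$ implies $\hat H(t,0)=0$. We denote by $(E_*,B_*)$ the periodic solution of Maxwell's equations in a fluid held at rest, given by \eqref{modes}, and by $J_*=\sigma E_*$ its current.

\begin{theorem}\label{thmper}
Let $\nu,T>0$. There is $c=c(\nu,T)>0$ such that, if \eqref{forces} holds and $\sigma\le cM^{-9}$, then \eqref{nsm} has a $T$-periodic distributional solution with
$$
u\in L^2_\per\dot H^1\cap L^1_\per L^\infty,\qquad u-\bar u\in L^\infty_\per L^2,
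$$
$$
B\in L^\infty_\per(\dot H^1\cap L^\infty),\qquad J\in L^2_\per L^2 .
$$
It satisfies the energy inequality
\begin{equation}\label{perenergy}
\int_0^T\Big(\nu\|\nabla u\|_2^2+\frac1\sigma\|J-J_*\|_2^2\Big)dt\le\int_0^T\langle F+J_*\wedge B,u\rangle\,dt .
\end{equation}
\end{theorem}

The second theorem concerns the unforced problem in the energy space.

\begin{theorem}\label{thmrand}
Let $\nu>0$, $W_0\in L^2$ and $0<h\le1$, and consider the data $(u_0,W_0^\omega)$.
\begin{enumerate}
\item Almost surely, the following holds for all $u_0\in L^2$. For every $\sigma>0$ there is a Leray solution on some interval $[0,T_0]$, $T_0>0$. There is a global Leray solution for all $\sigma\le\sigma_0$, where $\sigma_0>0$ depends on the data and on $\nu$.
\item For all $\sigma,\mathcal E>0$ there is $c=c(\nu,\sigma,\mathcal E)>0$ such that, if $\|W_0\|_2^2\le\mathcal E$, then outside an event of probability at most $2e^{-c/h^2}$ there is a global Leray solution for every $u_0$ with $\|u_0\|_2^2\le\mathcal E$.
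\end{enumerate}
These global solutions tend to $0$ in $L^2$ as $t\to\infty$.
\end{theorem}

It is deduced from a deterministic statement. The norm $\|\cdot\|_\ZZ$ below is that of Definition \ref{defZ}. It is weaker than the norm of $\A$ and does not depend on $\sigma$.

\begin{theorem}\label{thmdet}
Let $0<\sigma\le\frac12$, $\|(u_0,W_0)\|_2^2\le\mathcal E$ and $\|W_0\|_\ZZ<\infty$. Then there is a Leray solution on some interval $[0,T_0]$, with $u\in L^1L^\infty$. Moreover there are positive numbers $\delta_1(\nu,\mathcal E)$ and $\delta_2(\nu,\sigma,\mathcal E)$ such that, if
$$
\sigma(1+\|W_0\|_\ZZ^2)\le\delta_1\qquad\text{or}\qquad\|W_0\|_\ZZ\le\delta_2,
$$
then there is a global Leray solution that tends to $0$ in $L^2$.
\end{theorem}

\begin{rem}
\begin{itemize}
\item In Theorem \ref{thmper} the Reynolds number is arbitrary. The Lorentz force is not small either, because $\bar J_*$ contains the gradient part of $\bar G$, whatever $\sigma$ is. The forces are more localized than in \cite{IML}.
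\item By Theorem \ref{thmrand}, for all $\nu,\sigma$ and every finite-energy datum, there is a datum with the same $u_0$, $|\hat E_0|$ and $|\hat B_0|$ which has a global Leray solution.
\item Theorem \ref{thmdet} does not contain the result of \cite{AG}. Since the case $W=0$ is the Navier--Stokes system with large data, we assert no uniqueness or smoothness.
\end{itemize}
\end{rem}

Both proofs use the fact that the energy dissipation controls the convective part of $u$ in $L^1L^\infty$. This goes back to Foias, Guillop\'e and Temam \cite{FGT}. Its Besov version, and its use in a Gronwall argument for $W$ with a coefficient in $L^1+L^2$, are due to Ars\'enio and Gallagher \cite{AG}.

For periodic solutions Gronwall's lemma is of no help. Its growth rate $\sigma\|u\|_\infty$ and the damping rate $\sigma/2$ are both proportional to $\sigma$, so a large flow wins however small $\sigma$ is. We use instead the expansion in time Fourier series of \cite{K,IML}. A periodic field resonates only on spherical shells of thickness $\sigma$, and the Fourier transform of a Leray velocity cannot concentrate on such shells. This gains a factor $\sigma^{1/2}$, up to a logarithm.

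Random data were used for supercritical equations by Burq and Tzvetkov \cite{BT}, and for the Navier--Stokes equations in \cite{ZF,NPS}. Randomization on cubes appears in \cite{ZF,BOP}, and the use of finer frequency cells in \cite{BK}. Our difficulty is that the term $u\wedge B$ has no smoothing effect. In \cite{Br,DNY} such terms are handled through the independence of low and high frequencies. This is not available here, since $u$ is a weak solution that depends on all the signs. We therefore estimate all the terms of the Duhamel series at once, for all velocities. They are averages of multipliers which, on each cube, form a family of small entropy.

\section{Construction of time-periodic solutions}
If $(u,W)$ solves \eqref{nsm}, then $(u,W)(\lambda t,\lambda x)$ solves it with parameters $\nu/\lambda$ and $\lambda\sigma$, and with rescaled forces. We may thus assume that $T=2\pi$ and $\sigma\le\frac12$. In this section constants may depend on $\nu$, and on $\sigma$ or $n$ only when a subscript says so. We set
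$$
L=\log(e/\sigma),\qquad\varrho(\xi)=\frac1{\sigma+\dist(|\xi|,\{1,2,3,\dots\})},
$$
so that $\frac12\le\varrho\le\frac1\sigma$.

\subsection{Linear estimates}
The first lemma is the source of the gain. The trivial bound would have $\sigma^{-1}$ in place of $\sigma^{-1/2}$.

\begin{lemma}\label{shell}
For $g\ge0$,
$$
\|\varrho*g\|_\infty\le C\sigma^{-1/2}\Big(L^{1/2}\big\||\eta|g\big\|_2+\sum_{R\ge1}R^{3/2}\|g\|_{L^2(R\le|\eta|<2R)}\Big).
$$
\end{lemma}
\begin{proof}
A ball of radius $r$ meets each sphere $|\xi|=\rho$ in a set of area at most $4\pi r^2$, and it does so only for $\rho$ in an interval of length $2r$. The integral of $\varrho^2$ in $\rho$ over such an interval is at most $C(1+r)/\sigma$. Hence the integral of $\varrho^2$ over any ball of radius $r$ is at most $Cr^2(1+r)/\sigma$. The Cauchy--Schwarz inequality on each annulus $R\le|\eta|<2R$ then gives the sum over $R$. The same integral is also at most $Cr^3/\sigma^2$, so that
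$$
\int_{|\eta|<1}\frac{\varrho(\xi-\eta)^2}{|\eta|^2}\,d\eta\le C\sum_{i\ge0}\min\Big(\frac1\sigma,\frac{2^{-i}}{\sigma^2}\Big)\le\frac{CL}\sigma .
$$
This gives the first term.
\end{proof}

\begin{lemma}\label{rest}
We have
\begin{gather*}
\sup_t|\hat B_*(t,\xi)|\le z_*(\xi):=CM\big(\varrho(\xi)+|\xi|^{-1}\big)\langle\xi\rangle^{-4},\\
\|\hat J_*(\cdot,\xi)\|_{L^2_\per}\le CM\langle\xi\rangle^{-4}.
\end{gather*}
Moreover $\|z_*\|_1\le C_0ML$ for some $C_0\ge1$, and for every periodic field $Z$
\begin{equation}\label{JZ}
\|J_*\wedge Z\|_{L^2\dot H^{-1}}\le CM\|Z\|_{\mathbb A}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{modes} and \eqref{lower}, for $k\ne0$,
$$
|\hat B_{*,k}|\le C\frac{|\hat G_k|+|\hat H_k|}{\sigma+\big||\xi|-|k|\big|},\qquad|\hat J_{*,k}|\le C(|\hat G_k|+|\hat H_k|).
$$
For $k=0$, both $|\xi||\hat B_{*,0}|$ and $|\hat J_{*,0}|$ are at most $|\hat G_0|+|\hat H_0|/|\xi|$. Since $\sum_{k\ne0}(\sigma+||\xi|-|k||)^{-2}\le C\varrho^2$, the first two bounds follow from Cauchy--Schwarz and Parseval. The integral of $\varrho$ over a unit interval of radii is at most $CL$, which bounds $\|z_*\|_1$. Finally, \eqref{JZ} follows from Minkowski's inequality, because $|\xi|^{-1}\langle\xi-\zeta\rangle^{-4}$ is bounded in $L^2_\xi$ uniformly in $\zeta$.
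\end{proof}

Given $\Phi\in L^2_\per L^2$, let $(e,b)$ be defined by \eqref{modes} with $G=-\sigma\Phi$ and $H=0$, and put $\mathcal K\Phi=\sigma(e+\Phi)$. Then
$$
\partial_te-\nabla\wedge b=-\mathcal K\Phi,\qquad\partial_tb+\nabla\wedge e=0,\qquad\dv b=0 .
$$
Let $b^0=\one_{|D|<1/2}\bar b$.

\begin{lemma}\label{response}
The operator $\mathcal K$ is bounded on $L^2_\per L^2$, and $\langle\mathcal K\Phi,\Phi\rangle=\sigma^{-1}\|\mathcal K\Phi\|_{L^2L^2}^2$. Moreover
\begin{gather*}
\|b^0\|_\A+\|\nabla b^0\|_2\le C\|\mathcal K\Phi\|_{L^2L^2},\\
\sup_t|(\hat b-\hat b^0)(t,\xi)|\le C_1\sigma\varrho(\xi)\int_0^{2\pi}|\hat\Phi(s,\xi)|\,ds .
\end{gather*}
\end{lemma}
\begin{proof}
By \eqref{modes}, $\sigma^{-1}\mathcal K$ multiplies the solenoidal part of $\hat\Phi_k$ by $(|\xi|^2-k^2)/d_k$ and its gradient part by $k/(k-i\sigma)$. Both numbers satisfy $\operatorname{Re}z=|z|^2$, which proves the first assertion. Averaging in time gives $\nabla\wedge\bar b=\overline{\mathcal K\Phi}$, and the bound on $b^0$ follows from \eqref{emb}. The last bound is \eqref{green}.
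\end{proof}

\subsection{The approximate problem}
Let $\mathcal H_n$ be the Hilbert space of real divergence-free fields $f\in L^2_\per L^2$ with $f=\Pi_nf$. For $f\in\mathcal H_n$, we denote by $f'$ its convolution in time with a smooth probability density supported in $[-1/n,1/n]$. It is bounded together with all its derivatives.

Given $(w,Z)\in\mathcal H_n^2$, we look for $u\in\mathcal H_n$ such that
\begin{equation}\label{approx}
\partial_tu-\nu\Delta u=\Pi_n\mathbb P\big(-w'\cdot\nabla u+J\wedge Z'+F\big),\qquad J=J_*+\mathcal K(u\wedge Z').
\end{equation}
This is a linear equation $\partial_tu+Au=f$ in $\mathcal H_n$. The operator $\partial_t$ is skew-adjoint, $A$ is bounded, and by Lemma \ref{response}
$$
\langle Au,u\rangle=\nu\|\nabla u\|_{L^2L^2}^2+\sigma^{-1}\|J-J_*\|_{L^2L^2}^2\ge\nu n^{-2}\|u\|_{L^2L^2}^2 .
$$
Thus $\partial_t+A$ and its adjoint are bounded from below, and \eqref{approx} has a unique solution. It satisfies
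\begin{equation}\label{apen}
\nu\|\nabla u\|_{L^2L^2}^2+\sigma^{-1}\|J-J_*\|_{L^2L^2}^2=\int_0^{2\pi}\langle F+J_*\wedge Z',u\rangle\,dt .
\end{equation}
Let $(E,B)=(E_*+e,B_*+b)$, where $(e,b)$ corresponds to $\Phi=u\wedge Z'$. These fields solve the Maxwell equations of \eqref{nsm}, with $J=\sigma(E+u\wedge Z')$. We define $\Theta(w,Z)=(u,\Pi_nB)$.

\begin{proposition}\label{fixed}
Let $\beta=3C_0ML$ and $\Lambda=C_2M\beta$, where $C_2\ge1$ is a suitable constant. If $\sigma M^9$ is small enough, then $\Theta$ has a fixed point, for which
\begin{gather*}
\|\nabla u\|_{L^2L^2}+\sigma^{-1/2}\|J-J_*\|_{L^2L^2}\le\Lambda,\qquad\|u\|_{L^1L^\infty}\le C\Lambda^2,\\
\|Z\|_{\mathbb A}\le\beta,\qquad\|\nabla B\|_{L^\infty L^2}\le C_{\sigma,M}.
\end{gather*}
\end{proposition}
\begin{proof}
$\bullet$ \emph{An invariant set.} Assume that $\|\nabla w\|_{L^2L^2}\le\Lambda$ and $\|Z\|_{\mathbb A}\le\beta$. The first bound of the proposition follows from \eqref{apen} and \eqref{JZ}, and this fixes $C_2$. Note that $\Lambda\ge\max(M,\beta,L)$. By \eqref{heat}, \eqref{prod} and \eqref{emb},
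\begin{equation}\label{L1}
\int_0^{2\pi}[u]_{3/2}\,dt\le C\big(\Lambda^2+\|J\|_{L^2L^2}\,\beta+M\big)\le C\Lambda^2 .
\end{equation}
This also bounds $u$ in $L^1L^\infty$. Let
$$
g(\eta)=\int_0^{2\pi}|\hat u(t,\eta)|\,dt,\qquad z(\xi)=\operatorname*{ess\,sup}_t|\hat Z(t,\xi)| .
$$
The function $g$ is even and $\||\eta|g\|_2\le C\Lambda$. Lemma \ref{shell} and \eqref{L1} give $\sigma\|\varrho*g\|_\infty\le C\sigma^{1/2}\Lambda^2$. Now $\sigma^{1/2}\Lambda^2=C\sigma^{1/2}M^4L^2\le C(\sigma M^9)^{4/9}$. If $\sigma M^9$ is small, we therefore have
\begin{equation}\label{third}
C_1\sigma\|\varrho*g\|_\infty\le\tfrac13,\qquad\|b^0\|_\A+\|\nabla b^0\|_2\le C\sigma^{1/2}\Lambda\le1 .
\end{equation}
By Lemmas \ref{rest} and \ref{response},
\begin{equation}\label{major}
\sup_t|\hat B(t,\xi)|\le z_*+|\hat b^0|+C_1\sigma\varrho\,(g*z).
\end{equation}
Integrating in $\xi$, we obtain $\|B\|_{\mathbb A}\le\beta/3+1+\beta/3\le\beta$.

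By \eqref{modes}, $\Pi_nb$ is a bounded linear function of $\Phi\in L^2L^2$, and $\|\Phi\|_{L^2L^2}\le n\Lambda\beta$. Hence $\|\Pi_nB\|_{L^2L^2}\le A_n$ for some $A_n$ that does not depend on $(w,Z)$. Thus $\Theta$ preserves the set
$$
\mathcal C=\big\{(w,Z)\in\mathcal H_n^2:\ \|\nabla w\|_{L^2L^2}\le\Lambda,\ \|Z\|_{\mathbb A}\le\beta,\ \|Z\|_{L^2L^2}\le A_n\big\}.
$$
This set is convex and bounded, and it is closed by Fatou's lemma. It is therefore compact and metrizable for the weak topology.

$\bullet$ \emph{The fixed point.} Suppose that $(w_i,Z_i)\rightharpoonup(w,Z)$ in $\mathcal C$. Then $w_i'$ and $Z_i'$ are uniformly bounded and converge pointwise, so their products with weakly convergent sequences of $L^2L^2$ converge weakly. Every weak limit of the solutions $u_i$ thus solves \eqref{approx}. By uniqueness, $\Theta$ is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point, for which $w=u$ and $Z=\Pi_nB$.

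$\bullet$ \emph{One derivative for $B$.} Put $N(f)=\||\xi|\varrho^{-1/2}f\|_2$. At the fixed point, $z$ is bounded by the right-hand side of \eqref{major}. Since $z$ is supported in an annulus, $z\in L^1$ and $g\in L^2$, the number $N(z)$ is finite. Let $\phi=|\xi|\varrho^{-1/2}z$. The triangle inequality gives
$$
|\xi|(g*z)\le(|\eta|g)*z+g*(\varrho^{1/2}\phi).
$$
By Cauchy--Schwarz, $|g*(\varrho^{1/2}\phi)|^2\le(g*\varrho)(g*\phi^2)$. As $g$ is even, it follows that
$$
\|\varrho^{1/2}\,g*(\varrho^{1/2}\phi)\|_2\le\|\varrho*g\|_\infty\|\phi\|_2 .
$$
Using \eqref{third} and $\varrho\le1/\sigma$, we find
$$
N\big(C_1\sigma\varrho\,(g*z)\big)\le C\sigma^{1/2}\Lambda\beta+\tfrac13N(z).
$$
Also $N(z_*)+N(|\hat b^0|)\le C_{\sigma,M}$. Hence $N(z)\le C_{\sigma,M}$, and the same bound holds for the right-hand side of \eqref{major}. This proves the last estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thmper}}
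We now fix $\sigma$ and the forces, and let $n\to\infty$ in the fixed points $(u_n,E_n,B_n,J_n)$, with $Z_n=\Pi_nB_n$. By \eqref{approx}, $\partial_tu_n$ is bounded in $L^1H^{-1}$. The field $E_n=\sigma^{-1}J_n-u_n\wedge Z_n'$ is bounded in $L^2(L^2+L^3)$, so $\partial_tB_n$ is bounded in $L^2H^{-1}_{\rm loc}$. Along a subsequence, $u_n\to u$ and $B_n\to B$ in $L^2L^2_{\rm loc}$, and $J_n\rightharpoonup J$ in $L^2L^2$.

The bound in $L^\infty\dot H^1$ shows that $B_n-Z_n\to0$ in $L^\infty(L^2+L^\infty)$. Hence $Z_n'\to B$ and $u_n'\to u$ in $L^2L^2_{\rm loc}$. For a solenoidal test field $\varphi$, $\Pi_n\varphi\to\varphi$ in $L^\infty H^1$. We can therefore pass to the limit in every term, and we get a solution of \eqref{nsm}. The bounds of Proposition \ref{fixed} persist by lower semicontinuity, and in particular $B$ is bounded.

By \eqref{prod}, $Z_n'\wedge u_n$ converges weakly in $L^2\dot H^{1/2}$, while $J_*\in L^2\dot H^{-1/2}$. Thus \eqref{apen} yields \eqref{perenergy}.

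It remains to estimate $v_n=u_n-\bar u_n$. Having mean zero in time, it is bounded in $L^\infty H^{-1}$ by the bound on $\partial_tu_n$. It is then bounded in $L^2L^2$. Testing \eqref{approx} with $v_n$ gives
$$
\frac12\frac d{dt}\|v_n\|_2^2\le\nu\|\nabla u_n\|_2\|\nabla v_n\|_2+\big(\|u_n'\|_\infty\|\nabla\bar u_n\|_2+\beta\|J_n\|_2+\|F\|_2\big)\|v_n\|_2 .
$$
The first term and the bracket are bounded in $L^1_\per$. We apply Gronwall's lemma from a time at which $\|v_n\|_2^2$ is at most its average, and obtain a bound in $L^\infty L^2$. \qed

\section{Leray solutions with rough fields}
In this section $F=G=H=0$ and $0<\sigma\le\frac12$. We denote by $S(t)$ the contraction semigroup of $L^2$ that solves Maxwell's equations with $J=\sigma E$. It will act only on fields with $\dv B=0$. We fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.

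\subsection{Preliminary results}
Formula \eqref{semi} expresses the high frequencies of $S(t)$ by means of $\mu_\sigma(\xi)=\sqrt{|\xi|^2-\sigma^2/4}$ and three matrices $q^0,q^\pm$. Let $\mathcal M$ be the set of all multipliers
\begin{equation}\label{class}
m(\xi)=\langle t\rangle^{-1/4}e^{it\mu_\sigma(\xi+\zeta)}q(\sigma,\xi+\zeta),\qquad t\in\R,\quad\sigma\in[0,\tfrac12],\quad\zeta\in\R^3 .
\end{equation}
Here $q$ is an entry of one of these matrices, divided by a fixed constant so that $|q|\le1$.

\begin{definition}\label{defZ}
For $f\in L^2$ we set
\begin{gather*}
\|f\|_Y=\sup_{x\in\R^3,\ R\ge1}R^{5/4}\|f\|_{L^2(|y-x|\le1/R)},\\
\|f\|_\ZZ=\sup_{n\ge0}\ \sup_{m_1,\dots,m_n\in\mathcal M}2^{-n}\|m_1(D)\cdots m_n(D)f\|_Y .
\end{gather*}
For a vector field we add the norms of the components.
\end{definition}
The norm of $\ZZ$ is a supremum of continuous seminorms on $L^2$. It is thus lower semicontinuous, and Minkowski's inequality applies to $L^2$-valued integrals.

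\begin{lemma}\label{propZ}
For $t\ge0$ and $0<\varepsilon\le1$,
\begin{gather}
\|f\|_Y\le\|f\|_\ZZ\le C\|f\|_\A,\label{Z0}\\
\|\phi f\|_\ZZ\le\|\phi\|_\A\|f\|_\ZZ,\qquad\|\phi*f\|_\ZZ\le\|\phi\|_1\|f\|_\ZZ,\label{Z1}\\
\|(1-\chi(D))S(t)W\|_\ZZ\le C\sigma^{-1/4}e^{-\sigma t/4}\|W\|_\ZZ,\label{Z2}\\
\|S(t)W\|_\ZZ\le C_{\sigma,\varepsilon}\|W\|_\ZZ+C\varepsilon^{3/2}\|W\|_2 .\label{Z3}
\end{gather}
\end{lemma}
\begin{proof}
We have $\|f\|_Y\le C\|f\|_\infty$, and the multipliers of $\mathcal M$ are contractions of $\A$. This gives \eqref{Z0}. The norm of $\ZZ$ is invariant under translations. It is also invariant under multiplication by $e^{ix\cdot\eta}$, because $\mathcal M$ is invariant under translations of $\xi$. Averaging these isometries gives \eqref{Z1}.

By definition, $\|m(D)f\|_\ZZ\le2\|f\|_\ZZ$ for $m\in\mathcal M$. Hence \eqref{semi} bounds the left-hand side of \eqref{Z2} by $C\langle t\rangle^{1/4}e^{-\sigma t/2}\|W\|_\ZZ$, and \eqref{Z2} follows.

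For \eqref{Z3}, we split $1$ into $\chi(\xi/\varepsilon)$, $\chi(\xi)-\chi(\xi/\varepsilon)$ and $1-\chi(\xi)$. The first piece of $S(t)W$ is at most $C\varepsilon^{3/2}\|W\|_2$ in $\A$. The second is a convolution with a kernel bounded in $L^1$ uniformly in $t$, by the last paragraph of the Appendix. The third is covered by \eqref{Z2}.
\end{proof}

\begin{lemma}\label{prodY}
For $R\ge1$ and $0<\varepsilon\le1$,
\begin{gather*}
\|\Delta_R(fg)\|_2\le CR^{1/4}\|f\|_Y\|g\|_2,\\
\|uf\|_2\le C\|\nabla u\|_2\big(\varepsilon^{1/2}\|f\|_2+\varepsilon^{-1}\|f\|_Y\big).
\end{gather*}
\end{lemma}
\begin{proof}
Let $\phi$ have its spectrum in $|\xi|\le2R$, for some $R>0$. Then $\phi=\kappa_R*\phi$ with $\kappa_R=R^3\kappa(R\,\cdot)$ and $\kappa$ a fixed Schwartz function. Hence $|\phi|^2\le C|\kappa_R|*|\phi|^2$. Integrating against $|f|^2$, we get
$$
\|\phi f\|_2\le CR^{3/2}\sup_x\|f\|_{L^2(|y-x|\le1/R)}\|\phi\|_2\le C\langle R\rangle^{1/4}\|f\|_Y\|\phi\|_2 .
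$$
The first estimate follows by duality. For the second, the frequencies of $u$ below $\varepsilon$ are bounded in $L^\infty$ by $C\varepsilon^{1/2}\|\nabla u\|_2$, and we sum the inequality above over the remaining dyadic annuli.
\end{proof}

\subsection{Nonlinear estimates}
We keep Maxwell's equations and Ohm's law, with $W(0)=W_0$, and replace the momentum equation by
\begin{equation}\label{cauchy}
\partial_tu-\nu\Delta u=\Pi_n\mathbb P(-u\cdot\nabla u+J\wedge B),\qquad u(0)=\Pi_nu_0 .
\end{equation}
The nonlinear terms are locally Lipschitz on $\Pi_nL^2\times L^2$, and the energy identity holds. There is thus a unique global solution, continuous in $L^2$. We omit the index $n$ in this subsection, and write $K$ for constants that depend only on $\nu$ and $\mathcal E$. Let
$$
\theta(t)=\|u(t)\|_\A,\qquad\gamma=\min(\sigma^{3/4}\theta,\sigma^{1/2}\theta^2),\qquad\Gamma(t)=\int_0^t\gamma\,ds,
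$$
$$
X(t)=\sup_{s\le t}\|W(s)\|_\ZZ,\qquad\ell(t)=\sup_{s\le t}\|\chi(D)W(s)\|_\ZZ .
$$
The function $\Gamma$ is continuous. The function $X$ is finite: given $u$, the Picard iterates for
\begin{equation}\label{duh}
W(t)=S(t)W_0-\sigma\int_0^tS(t-s)(u\wedge B,0)\,ds
\end{equation}
converge in $L^2$, and by Lemma \ref{propZ} they are bounded in $\ZZ$ on bounded intervals.

\begin{lemma}\label{fluid}
There is $K_0=K_0(\nu,\mathcal E)\ge1$ such that
$$
\Gamma(t)\le K_0\sigma^{1/2}\big(1+\sigma X(t)^2\big),\qquad\Gamma(t)\le\int_0^t\theta\,ds\le K_0\big(1+t^{1/2}(1+X(t))\big).
$$
\end{lemma}
\begin{proof}
Write $u=u^\flat+v+w$. Here $w$ is the Duhamel integral of the frequencies $|\xi|\ge1$ of the Lorentz force, and $v$ comes from $u_0$ and from the convection term. By \eqref{emb}, \eqref{prod} and \eqref{heat},
$$
\int_0^\infty\|v\|_\A\,ds\le\frac C\nu\Big(\|u_0\|_2+\int_0^\infty\|\nabla u\|_2^2\,ds\Big)\le K,\qquad\int_0^\infty\|u^\flat\|_\A^2\,ds\le K .
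$$
By \eqref{heat}, Lemma \ref{prodY} and $\|J\|_{L^2L^2}^2\le\sigma\mathcal E$,
$$
\|w\|_{L^2(0,t;\A)}\le\frac C\nu\sum_{R\ge1}R^{-1/2}\|\Delta_R(J\wedge B)\|_{L^2(0,t;L^2)}\le K\sigma^{1/2}X(t).
$$
Put $\theta_1=\|v\|_\A$ and $\theta_2=\|u^\flat\|_\A+\|w\|_\A$. Then $\gamma\le\theta\le\theta_1+\theta_2$ and $\gamma\le2\sigma^{3/4}\theta_1+4\sigma^{1/2}\theta_2^2$, which gives both estimates.
\end{proof}

\begin{lemma}\label{field}
We have $\ell\le K$ and
\begin{equation}\label{X}
X(t)\le Ce^{C\Gamma(t)}\big(\sigma^{-1/4}\|W_0\|_\ZZ+\ell(t)\big).
\end{equation}
If $\eta:=\sup_{t\ge0}\|S(t)W_0\|_\ZZ\le1$, then also $\ell(t)\le Ke^{\Gamma(t)}\eta^{1/3}$.
\end{lemma}
\begin{proof}
By \eqref{Z0}, $\|\chi(D)f\|_\ZZ\le C\|f\|_2$, so $\ell\le K$. Fix $t_1$, and let $\ell_1=\ell(t_1)$ and $y=\|(1-\chi(D))W\|_\ZZ$. For $t\le t_1$, \eqref{duh}, \eqref{Z1} and \eqref{Z2} give
$$
y(t)\le I(t):=C\sigma^{-1/4}e^{-\sigma t/4}\|W_0\|_\ZZ+C\sigma^{3/4}\int_0^te^{-\sigma(t-s)/4}\theta\,(y+\ell_1)\,ds .
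$$
We have $C\sigma^{3/4}\theta\le\sigma/8+C'\gamma$, as one sees by comparing $\sigma^{-1/4}\theta$ with $1/(8C)$. Therefore
$$
\frac d{dt}(I+\ell_1)\le\Big(C'\gamma-\frac\sigma8\Big)(I+\ell_1)+\frac\sigma4\ell_1 .
$$
Thus $I+\ell_1\le e^{C'\Gamma}(I(0)+3\ell_1)$, which is \eqref{X}.

For the last assertion, write $S(t)W_0=(E^1,B^1)$ and $W^2=(E^2,B^2)=W-S(t)W_0$. The energy estimate reads
$$
\frac12\frac d{dt}\|W^2\|_2^2+\sigma\|E^2\|_2^2\le\sigma\|E^2\|_2\big(\theta\|W^2\|_2+\|u\wedge B^1\|_2\big).
$$
Since $\sigma\min(\theta,\theta^2)\le\gamma$, it implies
$$
\frac d{dt}\|W^2\|_2^2\le2\gamma\|W^2\|_2^2+\|u\wedge B^1\|_2^2 .
$$
Lemma \ref{prodY} with $\varepsilon=\eta^{2/3}$ gives $\|u\wedge B^1\|_{L^2L^2}\le K\eta^{1/3}$. Hence $\|W^2\|_2\le Ke^\Gamma\eta^{1/3}$. We conclude with $\|\chi(D)W\|_\ZZ\le C\eta+C\|W^2\|_2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmdet}}
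$\bullet$ \emph{Uniform bounds.} We use the continuity of $\Gamma$ in three ways.

As long as $\Gamma\le2K_0$, Lemma \ref{field} bounds $X$ independently of $n$. The second estimate of Lemma \ref{fluid} then gives $\Gamma<2K_0$ for $t\le T_0$, where $T_0>0$ is independent of $n$. So $X$ is bounded on $[0,T_0]$.

Next, as long as $\Gamma\le1$, we have $X\le K\sigma^{-1/4}(1+\|W_0\|_\ZZ)$. The first estimate of Lemma \ref{fluid} gives
$$
\Gamma\le K_0\sigma^{1/2}+K\sigma(1+\|W_0\|_\ZZ^2).
$$
This is less than $1$ if $\delta_1$ is small, and the bounds then hold for all time.

Finally, fix $\sigma$ and assume that $\|W_0\|_\ZZ\le\delta_2$. By \eqref{Z3}, the number $\eta$ is as small as we please if $\delta_2=\delta_2(\nu,\sigma,\mathcal E)$ is small. As long as $\Gamma\le2K_0$, Lemma \ref{field} then gives $X\le1$, and Lemma \ref{fluid} gives $\Gamma<2K_0$. Again the bounds hold for all time.

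In each case, $u_n$ is bounded in $L^1L^\infty$ on bounded subintervals of the interval just obtained. In the two global cases, $\int_0^\infty\min(\|u_n\|_\infty,\|u_n\|_\infty^2)\,dt$ is bounded as well.

$\bullet$ \emph{Compactness.} We work on a bounded time interval. Since $\partial_tu_n$ is bounded in $L^2H^{-3}$, a subsequence converges to some $u$ in $L^2L^2_{\rm loc}$, and weakly in $L^2$ uniformly in time. By Fatou's lemma, $u\in L^1L^\infty$. Let $W=(E,B)\in C_tL^2$ be the solution of \eqref{duh} for this $u$. Gronwall's lemma gives
$$
\|W_n-W\|_{L^\infty L^2}\le\sigma e^{\sigma\|u_n\|_{L^1L^\infty}}\|(u_n-u)\wedge B\|_{L^1L^2}.
$$
If $\tilde B$ is bounded and has compact support, then $(u_n-u)\wedge\tilde B\to0$ in $L^1L^2$. Since $B\in C_tL^2$, it can be approximated by such fields in $L^\infty L^2$, and the error in the last display is at most $C\|B-\tilde B\|_{L^\infty L^2}$, uniformly in $n$. Therefore $W_n\to W$ in $C_tL^2$.

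It follows that $J_n\rightharpoonup J=\sigma(E+u\wedge B)$ in $L^2L^2$, and that $J_n\wedge B_n\rightharpoonup J\wedge B$ in $L^1L^1$. Thus $(u,W)$ solves \eqref{nsm}, and \eqref{energy} holds by lower semicontinuity. In the global cases we use a diagonal extraction.

$\bullet$ \emph{Decay.} By Fatou's lemma, $\vartheta=\min(\|u\|_\infty,\|u\|_\infty^2)$ belongs to $L^1(\R^+)$. Fix $t_0$, and let $W^3=(E^3,B^3)=W(t)-S(t-t_0)W(t_0)$. Since $W$ and $W^3$ are bounded in $L^2$ by $K$,
$$
\frac12\frac d{dt}\|W^3\|_2^2\le\sigma\|E^3\|_2\big(K\|u\|_\infty-\|E^3\|_2\big)\le K\vartheta .
$$
As $S(t)$ tends strongly to $0$, we get $\limsup_{t\to\infty}\|W(t)\|_2^2\le K\int_{t_0}^\infty\vartheta$. Letting $t_0\to\infty$ shows that $W(t)\to0$.

For the velocity, we apply Duhamel's formula to the frequencies $|\xi|\le\varepsilon$ in \eqref{cauchy}. The convection term is bounded in $L^1L^{3/2}$ and the Lorentz force in $L^2L^1$. By Bernstein's inequality the first contributes at most $K\varepsilon^{1/2}$ in $L^2$. The second contributes at most $K/|\xi|$ to $|\hat u_n|$, hence also $K\varepsilon^{1/2}$ in $L^2$. Thus
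$$
\|u_n(t)\|_2\le\|\one_{|D|\le\varepsilon}u_0\|_2+K\varepsilon^{1/2}+\varepsilon^{-1}\|\nabla u_n(t)\|_2 .
$$
The energy of $(u_n,W_n)$ is nonincreasing, so its value at time $t$ is at most its average over $[0,t]$. Letting $n\to\infty$, we obtain
$$
\|(u,W)(t)\|_2^2\le3\|\one_{|D|\le\varepsilon}u_0\|_2^2+K\varepsilon+\frac K{\varepsilon^2t}+\frac1t\int_0^t\|W\|_2^2\,ds .
$$
It remains to let $t\to\infty$, and then $\varepsilon\to0$. \qed

\section{Random fields}
The set $\mathcal M$ is not totally bounded in $L^\infty(\R^3)$. On a single cube it is, with a bound that does not depend on the position of the cube. This is why no derivative will be lost.

\begin{lemma}\label{net}
Let $\mathcal Q$ be a cube of side $R\ge1$, and $0<\delta\le\frac12$. There are at most $(R/\delta)^C$ functions of modulus at most $1$ such that each $m\in\mathcal M$ is within $\delta$ of one of them in $L^\infty(\mathcal Q)$.
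\end{lemma}
\begin{proof}
As $\mathcal M$ is invariant under translations, we may assume that $\mathcal Q$ is centered at $0$. If $|t|>\delta^{-4}$ in \eqref{class}, then $|m|\le\delta$, and we use the function $0$. Assume that $|t|\le\delta^{-4}$, and let $\rho=C_3R^2\delta^{-5}$ with $C_3$ large.

For $|\zeta|\le\rho$, \eqref{symb} shows that the map $(t,\sigma,\zeta)\mapsto m\in L^\infty(\mathcal Q)$ is Lipschitz. Its Lipschitz constant and the size of its domain are bounded by a power of $R/\delta$, so a grid of parameters provides the required functions.

For $|\zeta|>\rho$ and $\xi\in\mathcal Q$, \eqref{symb} gives
\begin{gather*}
|\mu_\sigma(\xi+\zeta)-\mu_\sigma(\zeta)-\xi\cdot\nabla\mu_\sigma(\zeta)|\le CR^2/\rho,\\
|q(\sigma,\xi+\zeta)-q(\sigma,\zeta)|\le CR/\rho .
\end{gather*}
Hence $m$ is within $\delta/2$ of a function $\alpha e^{iy\cdot\xi}$, with $|\alpha|\le1$ and $|y|\le C\delta^{-4}$. We conclude with a grid in $(\alpha,y)$.
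\end{proof}

\begin{proposition}\label{moments}
For $f\in L^2$, $0<h\le1$ and $r\ge2$,
$$
\big\|\,\|f^\omega\|_\ZZ\big\|_{L^r_\omega}\le Ch\sqrt r\,\|f\|_2 .
$$
\end{proposition}
\begin{proof}
All the suprema below are lower semicontinuous functions of the signs, hence measurable. Fix a dyadic $R\ge1$, tile $\R^3$ by cubes $\mathcal Q$ of side $R$, and put $f_{\mathcal Q}=\one_{\mathcal Q}(D)f$. Let $a$ be a deterministic multiplier with $|a|\le1$, and let $r_1\ge24$. The inequalities of Minkowski and Khintchine, followed by Bernstein's inequality on the cubes $Q_k$, give
\begin{equation}\label{khin}
\begin{aligned}
\|a(D)f_{\mathcal Q}^\omega\|_{L^{r_1}_\omega L^{24}_x}&\le C\sqrt{r_1}\Big(\sum_k\|\one_{Q_k}(D)a(D)f_{\mathcal Q}\|_{24}^2\Big)^{1/2}\\
&\le C\sqrt{r_1}\,h^{11/8}\|f_{\mathcal Q}\|_2 .
\end{aligned}
\end{equation}
The constraint $\epsilon_{-k}=\epsilon_k$ only changes the constant, as one sees by grouping $k$ with $-k$.

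Let $\mathcal M_n$ be the set of products of $n$ elements of $\mathcal M$, and
$$
V_{n,\mathcal Q}=\sup_{a\in\mathcal M_n}\|a(D)f^\omega_{\mathcal Q}\|_{24}.
$$
We apply Lemma \ref{net} to each factor, with $\delta=(h/R)^{3/2}/(2n+2)$. This gives $\mathcal N$ multipliers that approximate $\mathcal M_n$ on $\mathcal Q$ within $(h/R)^{3/2}$, where
$$
\log\mathcal N\le C(n+1)^2\log(2R/h).
$$
By Bernstein's inequality on $\mathcal Q$, replacing $a$ by its approximation changes $a(D)f_{\mathcal Q}^\omega$ in $L^{24}$ by at most
$$
CR^{11/8}(h/R)^{3/2}\|f_{\mathcal Q}\|_2\le Ch^{11/8}\|f_{\mathcal Q}\|_2 .
$$
We bound the maximum over the $\mathcal N$ multipliers by their $\ell^{r_1}$ sum, with $r_1=r+24+\log\mathcal N$. As $\mathcal N^{1/r_1}\le e$, \eqref{khin} yields
\begin{equation}\label{V}
\|V_{n,\mathcal Q}\|_{L^r_\omega}\le Ch\sqrt r\,(n+1)\log^{1/2}(2R)\,\|f_{\mathcal Q}\|_2 .
\end{equation}

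Choose a Schwartz function $\phi$ with $|\phi|\ge1$ on the unit ball and with spectrum in the unit ball. For fixed $x$, the functions $\phi(R(\cdot-x))\,a(D)f_{\mathcal Q}^\omega$ have spectra with bounded overlap. Hence, for $a\in\mathcal M_n$,
\begin{align*}
\|a(D)f^\omega\|_{L^2(|y-x|\le1/R)}&\le CR^{-3/2}\Big(\sum_{\mathcal Q}\|a(D)f_{\mathcal Q}^\omega\|_\infty^2\Big)^{1/2}\\
&\le CR^{-11/8}\Big(\sum_{\mathcal Q}V_{n,\mathcal Q}^2\Big)^{1/2}.
\end{align*}
Up to a constant, the supremum that defines $\|\cdot\|_Y$ can be restricted to dyadic $R$. Therefore
$$
\|f^\omega\|_\ZZ\le C\sum_{n\ge0}\sum_{R\ge1}2^{-n}R^{-1/8}\Big(\sum_{\mathcal Q}V_{n,\mathcal Q}^2\Big)^{1/2}.
$$
We take the norm in $L^r_\omega$, and use Minkowski's inequality, \eqref{V} and $\sum_{\mathcal Q}\|f_{\mathcal Q}\|_2^2=\|f\|_2^2$. The sums in $n$ and $R$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrand}]
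By Proposition \ref{moments}, $\|W_0^\omega\|_\ZZ$ is almost surely finite. Chebyshev's inequality, optimized in $r$, shows that it exceeds $\delta$ with probability at most $2\exp(-c\delta^2h^{-2}\|W_0\|_2^{-2})$. Since $\|W_0^\omega\|_2=\|W_0\|_2$, Theorem \ref{thmdet} gives all the assertions for $\sigma\le\frac12$.

For larger $\sigma$, we use the scaling of Section 2 with a dyadic $\lambda<1$ such that $\lambda\sigma\le\frac12$. The field $W_0^\omega(\lambda\,\cdot)$ is the randomization of $W_0(\lambda\,\cdot)$ on the grid of size $\lambda h$, so the previous case applies. There are only countably many such $\lambda$, hence a single null set serves for all $\sigma$.
\end{proof}

\appendix
\section{Spectral properties of Maxwell's operator}
Let $0<\sigma\le\frac12$. For $\xi\ne0$, let $\mathbb P(\xi)$ be the orthogonal projection on $\xi^\perp$. The symbol of the generator of $S(t)$ is
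$$
\mathcal L(\xi)(e,b)=(-\sigma e+i\xi\wedge b,\,-i\xi\wedge e).
$$
It equals $-\sigma$ on the line spanned by $(\xi,0)$. On $\xi^\perp\times\xi^\perp$ it satisfies $\mathcal L^2+\sigma\mathcal L+|\xi|^2=0$. The roots $\lambda_\pm$ of this polynomial have negative real parts. For $|\xi|\ge\sigma$ they are $\lambda_\pm=-\sigma/2\pm i\mu_\sigma(\xi)$.

$\bullet$ \emph{The periodic problem.} Let the period be $2\pi$, and write $f=\sum_kf_k(x)e^{ikt}$. As in \cite{IML}, the periodic solution of Maxwell's equations with $J=\sigma E$ and sources $G,H$ is
\begin{equation}\label{modes}
\begin{gathered}
\hat B_k=\frac{-i\xi\wedge\hat G_k+(ik+\sigma)\hat H_k}{d_k},\qquad d_k=|\xi|^2-k^2+i\sigma k,\\
\hat E_k=\frac{ik\,\mathbb P(\xi)\hat G_k+i\xi\wedge\hat H_k}{d_k}+\frac{(1-\mathbb P(\xi))\hat G_k}{ik+\sigma}.
\end{gathered}
\end{equation}
For a period $T$, one replaces $k$ by $2\pi k/T$. For $k\ne0$ we have
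\begin{equation}\label{lower}
|d_k|\ge c\,(|\xi|+|k|)\big(\sigma+\big||\xi|-|k|\big|\big).
\end{equation}
Indeed, $|\operatorname{Re}d_k|=(|\xi|+|k|)\,\big||\xi|-|k|\big|$. If $|\xi|\le2|k|$, then $|\operatorname{Im}d_k|\ge\sigma(|\xi|+|k|)/3$. If $|\xi|>2|k|$, then $\big||\xi|-|k|\big|\ge1\ge\sigma$.

Let $\mathcal G(t,\xi)=\frac1{2\pi}\sum_ke^{ikt}/d_k$, where the term $k=0$ is omitted when $|\xi|<\frac12$. We claim that
\begin{equation}\label{green}
\sup_t|\xi|\,|\mathcal G(t,\xi)|\le C\varrho(\xi).
\end{equation}
For $|\xi|<\frac12$ this follows from $|d_k|\ge\frac34k^2$. For $|\xi|\ge\frac12$, we have $d_k=(ik-\lambda_+)(ik-\lambda_-)$, and partial fractions give, for $0<t<2\pi$,
$$
\mathcal G(t,\xi)=\frac1{2i\mu_\sigma}\Big(\frac{e^{\lambda_+t}}{1-e^{2\pi\lambda_+}}-\frac{e^{\lambda_-t}}{1-e^{2\pi\lambda_-}}\Big).
$$
Here $\mu_\sigma\ge|\xi|/2$ and $0\le|\xi|-\mu_\sigma\le\sigma/4$. Hence
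$$
|1-e^{2\pi\lambda_\pm}|\ge c\big(\sigma+\dist(\mu_\sigma,\Z)\big)\ge c'/\varrho(\xi),
$$
which proves \eqref{green}. In Lemma \ref{response}, $\hat b-\hat b^0$ is the convolution in time of $\mathcal G$ with $\sigma\,i\xi\wedge\hat\Phi$.

$\bullet$ \emph{The semigroup.} On vectors $(e,b)$ with $\xi\cdot b=0$,
\begin{equation}\label{semi}
(1-\chi)e^{t\mathcal L}=e^{-\sigma t}q^0+e^{-\sigma t/2}\big(e^{it\mu_\sigma}q^++e^{-it\mu_\sigma}q^-\big),
\end{equation}
where
$$
q^0=(1-\chi)\begin{pmatrix}1-\mathbb P(\xi)&0\\0&0\end{pmatrix},\qquad q^\pm=(1-\chi)\frac{\mathcal L-\lambda_\mp}{\lambda_\pm-\lambda_\mp}\begin{pmatrix}\mathbb P(\xi)&0\\0&\mathbb P(\xi)\end{pmatrix}.
$$
Apart from the factor $1-\chi$, these matrices are smooth functions of $\xi/|\xi|$ and of $\sigma/|\xi|\in[0,\frac12]$. Thus, for $|\xi|\ge1$ and $0\le\sigma\le\frac12$,
\begin{equation}\label{symb}
|q|+|\partial_\sigma q|+|\xi||\nabla_\xi q|+|\partial_\sigma\mu_\sigma|+|\nabla\mu_\sigma|+|\xi||\nabla^2\mu_\sigma|\le C .
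\end{equation}

Finally, fix $\sigma>0$, and redefine $\mathcal L$ to be $-1$ on the line spanned by $(0,\xi)$. This does not affect fields with $\dv B=0$. The new matrix is smooth for $\xi\ne0$, and its spectrum lies in $\{\operatorname{Re}\lambda<0\}$. Hence $e^{t\mathcal L}$ and all its derivatives in $\xi$ decay exponentially, uniformly on compact subsets of $\R^3\setminus\{0\}$. This gives the bound on the kernel used in Lemma \ref{propZ}. By dominated convergence, it also shows that $S(t)$ tends strongly to $0$.

\end{document}
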